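# A short proof of entropy–volume rigidity for singular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Storm's extension of the Besson–Courtois–Gallot theorem to singular spaces, including the equality case. The barycenter map is constructed directly at the critical exponent, without any boundary theory for the source. The equality case is then a first-variation computation. The proof gives rigidity for all almost everywhere Riemannian spaces, a class for which Storm proved only the inequality.

## 1. Introduction

Throughout, $M$ is a closed connected hyperbolic manifold of dimension $n\ge3$, $Z$ is a compact geodesic metric space, and $f:Z\to M$ is a homotopy equivalence. We write $\operatorname{Vol}$ for $n$-dimensional Hausdorff measure and $X$ for the universal cover of $Z$. The volume entropy is
$$h=\limsup_{R\to\infty}\frac1R\log \operatorname{Vol}B_X(x,R).$$
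We use two regularity properties of $Z$.

**(R1)** A dense open subset of full measure is covered by bi-Lipschitz charts onto open subsets of $\mathbb R^n$. It carries a measurable Riemannian metric whose volume measure is $\operatorname{Vol}$, and in the charts $d(z,z+v)=|v|_z+o(|v|)$ at almost every $z$.

**(R2)** Every Lipschitz function $u:Z\to\mathbb R$ with $|du|\le1$ almost everywhere is $1$-Lipschitz.

**Theorem.** *If $Z$ satisfies* (R1) *and* (R2), *then*
$$h^n\operatorname{Vol}(Z)\ \ge\ (n-1)^n\operatorname{Vol}(M),$$
*with equality if and only if $f$ is homotopic to a homothetic homeomorphism. In particular, this holds if $Z$ is an $n$-dimensional convex Riemannian amalgam or almost everywhere Riemannian space in the sense of* [S1].

Section 6 recalls these two definitions and checks (R1) and (R2). The Theorem contains the main theorem of [S1], which consists of Theorems 4.1 and 7.1 there.

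### Previous results

For smooth $Z$ the theorem is due to Besson, Courtois and Gallot [BCG1, BCG3], who also treat maps of arbitrary nonzero degree. They construct barycenter maps $F_s$ for $s>h$. In the equality case they prove a convergence theorem as $s\downarrow h$ and then show that the limit is a Riemannian covering. Their shorter proof [BCG2] works directly at $s=h$, but needs a curvature assumption on the source.

Storm [S1] proved the inequality for almost everywhere Riemannian spaces and the equality case for convex Riemannian amalgams. He works at $s=h$ by transporting Patterson–Sullivan measures from the horofunction boundary of $X$ to its Gromov boundary, and from there to $\partial\mathbb H^n$. In [S2] he proved the equality case for Alexandrov spaces, using Čech cohomology and Reshetnyak's theorem on quasiregular maps. Connell et al. [C+] treat non-collapsed RCD spaces without boundary, using the maps $F_s$ and RCD structure theory.

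The last step of the proofs for singular spaces is a Lipschitz–volume rigidity theorem. Such theorems are now also known for integral current spaces [DP, Zü], for metric manifolds [Ma], and for open locally bi-Lipschitz maps between suitable rectifiable spaces [LPQ].

### What is new

We keep the strategy of Besson, Courtois and Gallot: take barycenters, bound the Jacobian by Cauchy–Schwarz, and integrate. The two long parts of the argument are replaced.

1. **Construction at $s=h$ (Lemma 1).** We take any weak limit of orbital measures on the compactified *target*. We do not prove that it has no atoms, or that it lives at infinity. If it has an atom at infinity, we use the orbit of that atom to build a better family. This removes horofunctions on $X$, Gromov hyperbolicity, the boundary extension of quasi-isometries, and any need for a divergent Poincaré series. No convergence theorem for maps is needed either.

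2. **Rigidity (Proposition 4).** In the equality case the barycenter map minimizes the integral of the absolute Jacobian in its homotopy class. The first variation says that its inverse is $1$-Lipschitz. This replaces all the volume comparisons of balls, injectivity arguments and gluing arguments of [S1, §7]. It needs no orientation, currents or quasiregular maps. It never looks at the singular set, which is why it proves more.

We also prove the required numerical inequality in a few lines (Lemma 3). In [S1] its matrix form, due to [BCG1], is stated without proof.

Limits of weighted orbital measures go back to Patterson [Pa]. Francaviglia [Fr] used such limits to build natural maps without a boundary map when the source is hyperbolic. The potential $\log\cosh d$ of Section 3 was used for barycenters in complex hyperbolic space by Mossa [Mo].

### Conventions

Sections 2–5 use only textbook analysis (see [EG]), algebraic topology and hyperbolic geometry.

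By (R1), nonempty open sets have positive volume, and Rademacher's theorem and the area formula apply in charts. Thus, for a Lipschitz map $G:Z\to M$ with $JG=|\det dG|$ and a Borel set $A\subset Z$,
$$\int_A JG=\int_M\#\big(A\cap G^{-1}(y)\big)\,dy. \tag{1}$$

If $f$ is homotopic to a homothetic homeomorphism, then equality holds in the Theorem by scale invariance. If $h=\infty$, the inequality is strict. So we assume $h<\infty$. Then balls in $X$ have finite volume, and hence $\operatorname{Vol}(Z)<\infty$.

## 2. Measures at the critical exponent

Identify $\Gamma=\pi_1Z$ with $\pi_1M$ by $f$. This group acts on $X$ and on the compact space $\overline{\mathbb H}=\mathbb H^n\cup\partial\mathbb H^n$.

An *$s$-family* is a family $(\mu_x)_{x\in X}$ of nonzero finite positive Borel measures on $\overline{\mathbb H}$ such that
$$\mu_{\gamma x}=\gamma_*\mu_x,\qquad \mu_{x'}\le e^{s\,d(x,x')}\mu_x\qquad(\gamma\in\Gamma,\ x,x'\in X). \tag{2}$$
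We write $\|\mu_x\|$ for the total mass.

**Lemma 1.** *There is an $h$-family with $\mu_x(\{\xi\})<\frac12\|\mu_x\|$ for all $x\in X$ and $\xi\in\partial\mathbb H^n$.*

*Proof.* Fix $x_0\in X$ and $o\in\mathbb H^n$. A small ball about $x_0$ has positive volume and disjoint translates. So the number of $\gamma$ with $d(x_0,\gamma x_0)\le R$ is at most a constant times $\operatorname{Vol}B_X(x_0,R+1)$. For $s>h$, the formula
$$\mu^s_x=c_s\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma x_0)}\,\delta_{\gamma o}$$
therefore defines an $s$-family. Choose $c_s$ so that $\|\mu^s_{x_0}\|=1$. Then $\|\mu_x^s\|$ lies between $e^{-s\,d(x,x_0)}$ and $e^{s\,d(x,x_0)}$. By weak-$*$ compactness and Tychonoff's theorem, these families have a cluster point $(\mu_x)$ as $s\downarrow h$. Conditions (2) pass to the limit, so it is an $h$-family.

By (2), all the $\mu_x$ have the same set of atoms, and this set is $\Gamma$-invariant. If it misses $\partial\mathbb H^n$, we are done.

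Otherwise let $\xi\in\partial\mathbb H^n$ be an atom, and let $\nu_x$ be the restriction of $\mu_x$ to the orbit $\Gamma\xi$. Then $(\nu_x)$ is an $h$-family, and so is $(T_*\nu_x)$ for any equivariant map $T:\Gamma\xi\to\overline{\mathbb H}$. Since $\Gamma$ is a torsion-free cocompact lattice, the orbit $\Gamma\xi$ is infinite and there are just two cases.

*The stabilizer of $\xi$ is trivial.* Put $T(\gamma\xi)=\gamma o$. The family $(T_*\nu_x)$ has no mass at infinity, so it has the required property.

*The stabilizer of $\xi$ is generated by a loxodromic element.* It is then also the stabilizer of the other endpoint $\xi'$ of the axis. So $T(\gamma\xi)=\gamma\xi'$ is well defined, injective, and without fixed points. The $h$-family $(\nu_x+T_*\nu_x)$ has total mass $2\|\nu_x\|$, and it gives a point $\eta$ the mass $\nu_x(\{\eta\}\cup T^{-1}\{\eta\})$. This is less than $\|\nu_x\|$, because the set has at most two points and $\nu_x$ has infinitely many atoms. ∎

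Fix a family as in Lemma 1. By (2),
$$|\mu_{x'}-\mu_x|\le\big(e^{h\,d(x,x')}-1\big)\,\mu_x. \tag{3}$$

## 3. The barycenter map

Write points $y\in\mathbb H^n$ in the hyperboloid model, as $y=(y_0,\vec y)$ with $y_0=\sqrt{1+|\vec y|^2}$. Write points $p\in\overline{\mathbb H}$ in the Klein model, as vectors with $|p|\le1$. Put
$$b_p(y)=\log(y_0-p\cdot\vec y).$$
This is smooth in $(p,y)$. Up to an additive constant, $b_p$ is $\log\cosh d(p,\cdot)$ if $|p|<1$, and the Busemann function of $p$ if $|p|=1$. Hence $p\mapsto db_p$ is equivariant.

A unit-speed geodesic with endpoints $\xi_\pm$ has the form
$$c(t)=\alpha_+e^t(1,\xi_+)+\alpha_-e^{-t}(1,\xi_-),\qquad\alpha_\pm>0.$$
Therefore
$$b_p(c(t))=\log\big(A_+e^t+A_-e^{-t}\big),$$
where $A_\pm=\alpha_\pm(1-p\cdot\xi_\pm)$ is nonnegative and vanishes exactly when $p=\xi_\pm$. Differentiating gives
$$|db_p|\le1,\qquad \operatorname{Hess}b_p=\langle\cdot,\cdot\rangle-db_p\otimes db_p\ \ge0. \tag{4}$$
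It also shows that $|(b_p\circ c)'|<1$ unless $p=\xi_\pm$. As $t\to+\infty$, the slope $(b_p\circ c)'$ tends to $1$ if $p\neq\xi_+$, and to $-1$ if $p=\xi_+$.

Define
$$\mathcal B_x(y)=\int b_p(y)\,d\mu_x(p).$$

**Lemma 2.** *The function $\mathcal B_x$ has a unique critical point $F(x)$. The map $F:X\to\mathbb H^n$ descends to a Lipschitz map $F:Z\to M$ homotopic to $f$.*

*Proof.* Two ideal points cannot carry all of $\mu_x$, so $\operatorname{Hess}\mathcal B_x$ is positive definite. Along a ray towards $\xi$, the slope of $\mathcal B_x$ tends to
$$\|\mu_x\|-2\mu_x(\{\xi\})>0.$$
The sublevel sets are thus closed convex sets containing no ray, so they are compact. This gives a unique critical point, and uniqueness makes $F$ equivariant.

Fix $x_1\in X$, and let $D$ be the closed unit ball about $F(x_1)$. By (2), (3) and (4), there are $\kappa,C>0$ such that for all $x,x'\in B_X(x_1,1)$,
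$$\operatorname{Hess}\mathcal B_x\ge\kappa\ \text{ on }D,\qquad |d\mathcal B_x-d\mathcal B_{x'}|\le C\,d(x,x')\ \text{ on }\mathbb H^n.$$
If moreover $C\,d(x,x_1)<\kappa$, then $|d\mathcal B_x|<\kappa$ at the center of $D$. So $\mathcal B_x$ has positive outward derivative on $\partial D$, and $F(x)\in D$. For two such points $x,x'$, integrating the Hessian from $F(x)$ to $F(x')$ gives
$$\kappa\, d(F(x),F(x'))\le|d\mathcal B_x|_{F(x')}\le C\,d(x,x').$$

Thus $F$ is locally Lipschitz, and it descends to a Lipschitz map on the compact space $Z$. The geodesic homotopy between $F$ and the equivariant lift of $f$ also descends. ∎

## 4. The Jacobian and the inequality

**Lemma 3.** *Let $n\ge3$, and let $\lambda_1,\dots,\lambda_n>0$ have sum at most $1$. Then*
$$\prod_{i=1}^n\frac{(1-\lambda_i)^2}{\lambda_i}\ \ge\ \Big(\frac{(n-1)^2}{n}\Big)^n,$$
*with equality only if every $\lambda_i=1/n$.*

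*Proof.* For any $\varepsilon\in(0,1/n]$, consider a minimizer of the product on the compact set $\{\lambda_i\ge\varepsilon,\ \sum\lambda_i\le1\}$. Suppose its smallest coordinate $\alpha$ is less than another coordinate $\beta$. Put $r=1-\alpha-\beta$ and $q=\alpha\beta$. There is a third coordinate, so $r\ge\alpha>q$.

The coordinates $\alpha,\beta$ contribute the factor $(r+q)^2/q$, which is strictly decreasing in $q$ for $q<r$. Moving $\alpha$ and $\beta$ slightly towards each other with their sum fixed increases $q$ and lowers the product, a contradiction.

So all coordinates are equal. Since $(1-\lambda)^2/\lambda$ is strictly decreasing on $(0,1)$, they equal $1/n$. ∎

We now differentiate $F$. For $\psi\in C(\overline{\mathbb H})$ put $m_\psi(x)=\int\psi\,d\mu_x$. By (3), $m_\psi$ is locally Lipschitz, with constant $O(\|\psi\|_\infty)$. Applying Rademacher's theorem to a countable dense set of $\psi$ and approximating, we see that at almost every $x$ all the $m_\psi$ are differentiable.

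Fix such an $x$ at which $F$ is also differentiable and the expansion in (R1) holds. Multiply the whole family by a constant so that $\|\mu_x\|=1$. This does not change $F$. By (3),
$$|dm_\psi(v)|\le h\,|v|\int|\psi|\,d\mu_x .$$
By $L^1$–$L^\infty$ duality, there is a measurable family of covectors $a_p\in T_x^*X$ with
$$dm_\psi(v)=\int\psi(p)\,a_p(v)\,d\mu_x(p),\qquad |a_p|\le h\ \text{ for $\mu_x$-a.e. }p .$$
(Define $a_p$ on a basis, then check the bound on a countable dense set of vectors $v$.)

Let $e\in T_{F(x)}\mathbb H^n$, and extend it to a vector field with zero covariant derivative at $F(x)$. Uniformly in $p$,
$$db_p(e)\big|_{F(x+tv)}=db_p(e)\big|_{F(x)}+t\operatorname{Hess}b_p(dF(v),e)+o(t).$$
The left side has integral zero against $\mu_{x+tv}$, by the definition of $F$. The terms of order $t$ give
$$\int\operatorname{Hess}b_p(dF(v),e)\,d\mu_x=-\int db_p(e)\,a_p(v)\,d\mu_x. \tag{5}$$

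Suppose $JF(x)>0$. Choose orthonormal bases $(v_i)$ and $(e_i)$ with $dF(v_i)=\sigma_ie_i$ and $\sigma_i>0$. Put
$$\lambda_i=\int db_p(e_i)^2\,d\mu_x.$$
By (4), $\sum\lambda_i\le1$ and $1-\lambda_i=\operatorname{Hess}\mathcal B_x(e_i,e_i)>0$. Equation (5) and Cauchy–Schwarz give
$$\sigma_i^2(1-\lambda_i)^2\le\lambda_i\int a_p(v_i)^2\,d\mu_x.$$
In particular $\lambda_i>0$. Divide by $\lambda_i$, sum over $i$, and apply the AM–GM inequality and Lemma 3:
$$h^2\ \ge\ \sum_i\sigma_i^2\,\frac{(1-\lambda_i)^2}{\lambda_i}\ \ge\ (n-1)^2\,JF(x)^{2/n}.$$
Therefore
$$JF\le\Big(\frac h{n-1}\Big)^n\quad\text{almost everywhere.} \tag{6}$$
If equality holds at our point $x$, then all $\lambda_i=1/n$ and the $n$ summands are equal. Hence all $\sigma_i=h/(n-1)$.

**Proof of the inequality.** Every map $G$ homotopic to $f$ is onto. Indeed, $G$ induces an isomorphism onto $H_n(M;\mathbb Z/2)\ne0$, whereas $H_n(M\setminus\{y\};\mathbb Z/2)=0$ for every $y$. So (1) and (6) give
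$$\operatorname{Vol}(M)\le\int_ZJF\le\Big(\frac h{n-1}\Big)^n\operatorname{Vol}(Z).\qquad∎$$

## 5. Rigidity by first variation

Suppose equality holds. Then $h>0$, and we rescale $Z$ so that $h=n-1$. Now $\operatorname{Vol}(Z)=\operatorname{Vol}(M)$ and $JF=1$ almost everywhere. By the equality case of (6), $dF$ is a linear isometry almost everywhere.

The next proposition therefore gives the equality case of the Theorem. Its proof works for any closed connected Riemannian manifold $M$.

**Proposition 4.** *Let $Z$ satisfy* (R1) *and* (R2), *with $\operatorname{Vol}(Z)=\operatorname{Vol}(M)$. Let $F:Z\to M$ be a Lipschitz map whose differential is a linear isometry almost everywhere. If every map homotopic to $F$ is onto, then $F$ is an isometry.*

*Proof.* Applying (R2) to the functions $d(y,F(\cdot))$ shows that $F$ is $1$-Lipschitz. We must show that it does not decrease any distance.

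Since $F$ is onto and the volumes agree, (1) shows that almost every point of $M$ has exactly one preimage. Using (1) again, $\operatorname{Vol}(F^{-1}E)=\operatorname{Vol}(E)$ for every Borel set $E\subset M$.

Let $u:Z\to\mathbb R$ be $1$-Lipschitz, and put $U(y)=\min_{F^{-1}(y)}u$. This function is bounded and lower semicontinuous, and $U\circ F=u$ almost everywhere.

Let $W$ be a smooth vector field on $M$, with flow $\Phi_\tau$. Consider the Lipschitz maps
$$G_t(z)=\Phi_{t\,u(z)}(F(z)),\qquad t\in\mathbb R.$$
They are homotopic to $F$, hence onto. By (1),
$$\int_ZJG_t\ \ge\ \operatorname{Vol}(M)=\int_ZJG_0. \tag{7}$$

At almost every $z$, put $w=(dF_z)^{-1}W(F(z))$, so that $|w|=|W|\circ F$. Since a flow preserves its vector field, the chain rule gives
$$dG_t(v)=d\Phi_\tau\circ dF\,\big(v+t\,du(v)\,w\big),\qquad \tau=t\,u(z).$$
The linear map $v\mapsto v+t\,du(v)w$ has determinant $1+t\,du(w)$, and $J\Phi_\tau=1+\tau\operatorname{div}W+O(\tau^2)$. So, uniformly in $z$ as $t\to0$,
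$$JG_t=1+t\big(u\cdot(\operatorname{div}W)\circ F+du(w)\big)+O(t^2).$$
By (7), the coefficient of $t$ has integral zero. As $F$ preserves measure,
$$\Big|\int_MU\operatorname{div}W\Big|=\Big|\int_Zdu(w)\Big|\le\int_M|W|.$$

This holds for all $W$. So the distributional gradient of $U$ lies in $L^\infty$ and has norm at most $1$. Hence $U$ agrees almost everywhere with a $1$-Lipschitz function $\bar U$ on $M$.

The continuous functions $u$ and $\bar U\circ F$ agree almost everywhere, hence everywhere. Taking $u=d(z,\cdot)$, we obtain
$$d(z,z')=\bar U(F(z'))-\bar U(F(z))\le d(F(z),F(z')).\qquad∎$$

## 6. Storm's spaces satisfy (R1) and (R2)

It remains to match our hypotheses with the definitions in [S1, §§2.4–2.8]. This section concerns only the regularity of $Z$ and does not involve $f$, $M$ or the entropy.

### Convex Riemannian amalgams

A *convex Riemannian manifold with boundary* is a geodesic space $C$ with the following properties:

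- It is a topological $n$-manifold with boundary, and is the completion of a Riemannian metric on its interior.
- Shortest paths between interior points stay in the interior.
- The curvature is bounded on the interior part of each compact subset.

A *convex Riemannian amalgam* is a geodesic space that is a locally finite union of isometrically embedded such pieces $C_j$, with disjoint interiors. When $Z$ is compact, there are finitely many pieces and each is compact.

As noted in [S1, §2.7], each $\partial C_j$ has volume zero. This is evident for simplices and for convex subsets of hyperbolic manifolds. In general it follows from two published facts:

- The completion of a geodesic space that locally has Alexandrov curvature $\ge k$ is an Alexandrov space of curvature $\ge k$ [Pe].
- In an Alexandrov space all nonempty open sets have the same Hausdorff dimension. If it is $n$, then $\operatorname{Vol}$-almost every point has a neighborhood homeomorphic to $\mathbb R^n$ [BGP, OS].

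These apply to $C_j$, and no point of $\partial C_j$ has such a neighborhood in $C_j$.

*Property* (R1). The open set $Z\setminus\bigcup_j\partial C_j$ is a Riemannian manifold of full measure. It is dense, because every nonempty open set meets the interior of some piece and so has positive volume.

*Property* (R2). A Lipschitz function $u$ with $|du|\le1$ almost everywhere is $1$-Lipschitz on each Riemannian manifold $\operatorname{int}C_j$, and hence on $C_j$. Every point $z'$ close enough to a given point $z$ shares a piece with $z$, so $|u(z')-u(z)|\le d(z,z')$. Thus the derivative of $u$ along any unit-speed geodesic has absolute value at most $1$ almost everywhere. Integrating gives (R2).

### Almost everywhere Riemannian spaces

Here $Z$ has a dense subset $\Omega$ of full measure, not necessarily open, with the following properties:

- $\Omega$ is covered by open subsets of $Z$ carrying locally bi-Lipschitz charts, which are $C^1$-compatible along $\Omega$.
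- There is a Riemannian metric $g$, continuous on $\Omega$, whose volume measure is $\operatorname{Vol}$.
- The distance between points of $\Omega$ is the infimum of the $g$-lengths of *admissible* paths. These are the paths that, away from finitely many parameter values, lie in $\Omega$ and are piecewise $C^1$.

Given $z\in\Omega$ and $\varepsilon>0$, choose a convex coordinate neighborhood $V$ of $z$ such that on $V\cap\Omega$ the $g$-norm is within a factor $1+\varepsilon$ of the constant norm $|\cdot|_{g_z}$.

*Property* (R1). Only the expansion of $d$ needs proof. Nearly shortest admissible paths from $z$ to nearby points of $\Omega$ stay in $V$. By density of $\Omega$, it follows that
$$d(z,z+v)\ge|v|_{g_z}/(1+\varepsilon)$$
for all small $v$.

Kirchheim's metric Rademacher theorem and area formula [K] state the following for a bi-Lipschitz chart. At almost every $z$ there is a norm $N_z$ with $d(z,z+v)=N_z(v)+o(|v|)$. Moreover, $\operatorname{Vol}$ has Lebesgue density $\omega_n/\operatorname{Leb}\{N_z\le1\}$, where $\omega_n$ is the volume of the Euclidean unit ball.

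We have just shown that $N_z\ge|\cdot|_{g_z}$. Since $\operatorname{Vol}$ is the volume measure of $g$, the two nested unit balls have equal volume for almost every $z$. Hence the norms agree, which gives (R1).

*Property* (R2). If $u$ is Lipschitz and $|du|\le1$ almost everywhere, then $u$ is $(1+\varepsilon)$-Lipschitz on $V$ for the norm $|\cdot|_{g_z}$. Since $z$ and $\varepsilon$ are arbitrary, $|(u\circ c)'|\le|c'|_g$ almost everywhere along every admissible path $c$. So $u$ is $1$-Lipschitz on $\Omega$, and by density on $Z$.

This completes the proof of the Theorem. ∎
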